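# Determinant Formula for the $U_q(\widehat{sl}_n)$ qKZ Equation at $|q|=1$ with Values in Arbitrary Finite-Dimensional Irreducible Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** For tensor products of arbitrary finite-dimensional irreducible $U_q(\widehat{sl}_n)$-modules, we obtain a fundamental hypergeometric solution of the quantized Knizhnik–Zamolodchikov equation at $|q|=1$ and evaluate its determinant on every weight subspace. The answer is a product of double sine functions indexed by the $q$-character and by the positive roots.

## Introduction

The subject of this paper is the quantized Knizhnik–Zamolodchikov (qKZ) equation for $U_q(\widehat{sl}_n)$ when both $q$ and the multiplicative step lie on the unit circle. Miwa, Takeyama and Tarasov [MTT] found the determinant of its hypergeometric solutions with values in a tensor power of the vector representation. We extend their theorem to tensor products of arbitrary finite-dimensional irreducible modules, see Theorem 3.1. The modules need not be evaluation modules. As in [MTT], the two periods are assumed large, with a bound depending on $n$ and on the size of the modules. Infinite-dimensional modules are not treated.

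In rank one, determinants for Verma modules were computed by Tarasov and Varchenko for the rational equation [TV1] and for steps off the unit circle [TV2], and by Miwa and Takeyama [MT1] at $|q|=1$. Mukhin and Varchenko [MV] treated irreducible $sl_2$-modules in the rational case.

In higher rank, the rational equation for vector representations is studied in [TV4]. For steps off the unit circle, integral solutions are attached to quiver varieties in [AO], [O]. For the trigonometric differential KZ equation, a determinant formula for finite-dimensional $sl_n$-modules follows from the dynamical difference equations [TV3], [MaV]. Like ours, it contains a product over positive roots. At $|q|=1$ and $n>2$ we know of no determinant formula beyond that of [MTT].

The method of [MTT] separates the tensor factors and leaves scalar integrals. For a general module the same step leaves a determinant of multiple integrals, which we find without evaluating its entries. We attach one more vector representation, send it to infinity in two opposite directions, and compare the limits. This gives a difference equation in the twist parameter, and that equation has only one solution with the required behaviour at infinity.

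Several ingredients are borrowed. The integrand, its estimate and the triangular limit come from [MT2], [MTT]. The limit of large twist is used in [MT1], [TV4]. Fusion follows [C], [AK]. Ordered contours and wheel conditions are familiar from shuffle algebras [FO], [N], and our identification of modules for the two periods is in the spirit of [GTL].

Section 1 introduces the modules and the equation, and Section 2 constructs the solutions. In Section 3 we state the main theorem and compute the determinant of the leading term. Section 4 treats the two asymptotic limits, and Section 5 finishes the proof. The Appendix lists the properties of the double sine function that we use.

## 1. The qKZ equation for fused modules

Fix $n\ge2$, periods $\rho,\lambda>0$, and a real number $h$ with $h/\rho$ irrational. Put
$$q=e^{\pi ih/\rho},\qquad \omega_0=\min(\rho,\lambda),\qquad \theta=\frac{\pi}{\rho\lambda},\qquad \mathbf e(x)=e^{2i\theta x}.$$
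For real $\omega\neq0$ put $[x]_\omega=2\sin(\pi x/\omega)$ and $F_\omega(x)=[x+h]_\omega/[x]_\omega$.

Let $V=\mathbb C^n$ have basis $v_1,\dots,v_n$ with weights $\epsilon_1,\dots,\epsilon_n$, the standard basis of $\mathbb Z^n$. A word $I\in\{1,\dots,n\}^N$ labels a basis vector $v_I$ of $V^{\otimes N}$.

*Throughout, $|h|/\omega_0$ is smaller than a constant depending only on $n$ and $N$.* With $\delta=\sqrt{|h|\omega_0}$, both $|h|/\delta$ and $\delta/\omega_0$ are then small. Let $\mathbb D=\{z\in\mathbb C^N:|z_r|<\delta\}$, and write $z_{rs}=z_r-z_s$.

The $R$-matrix is
$$R^\omega(x)=\sum_jE_{jj}\otimes E_{jj}+\frac{[x]_\omega}{[x+h]_\omega}\sum_{j\ne k}E_{jj}\otimes E_{kk}+\frac{[h]_\omega}{[x+h]_\omega}\sum_{j<k}\bigl(e^{-\pi ix/\omega}E_{jk}\otimes E_{kj}+e^{\pi ix/\omega}E_{kj}\otimes E_{jk}\bigr).$$
It satisfies the Yang–Baxter equation and $R_{12}(x)R_{21}(-x)=1$. Moreover, $R(0)$ is the flip and $(R^\omega)^T=R^{-\omega}$.

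The letters $\sigma,\tau$ denote total orders on $\{1,\dots,N\}$. The natural order is $\iota$, and $\bar\sigma$ is the reverse of $\sigma$. If $r$ immediately precedes $s$ in $\tau$ and $\sigma$ is obtained by exchanging them, put $R^\omega_{\sigma\tau}=R^\omega_{rs}(z_{rs})$. Composition defines $R^\omega_{\sigma\tau}$ for all pairs of orders, and $(R^\omega_{\bar\sigma\bar\tau})^TR^{-\omega}_{\sigma\tau}=1$.

Put $y_I^{\omega,\sigma}=R^\omega_{\sigma\tau}v_I$, where $\tau$ is any order along which $I$ is nondecreasing. A reduced expression for $R_{\sigma\tau}^\omega$ gives
$$y_I^{\omega,\sigma}=v_I\prod_{s<_\sigma r,\ I_r<I_s}F_\omega(z_{rs})^{-1}+\text{a combination of }v_J,\ J<I.\tag{1.1}$$
Here $J\le I$ is the Bruhat order on words of equal weight: for every $j$, each initial segment of $\sigma$ contains no more letters $\ge j$ in $J$ than in $I$. We also have
$$(y_I^{\omega,\bar\sigma})^Ty_J^{-\omega,\sigma}=\delta_{IJ}\prod_{I_r<I_s}F_\omega(z_{rs})^{-1}.\tag{1.2}$$
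Indeed, the left side is independent of $\sigma$. If $J$ is nondecreasing along $\sigma$, it is the largest word for $\bar\sigma$, and (1.1) applies.

Define $\Theta^\sigma(z)$ by $\Theta^\sigma y_I^{-\lambda,\sigma}=y_I^{\rho,\sigma}$. It depends only on the differences $z_{rs}$, and $\Theta^\sigma R^{-\lambda}_{\sigma\tau}=R^\rho_{\sigma\tau}\Theta^\tau$.

**Proposition 1.1.** *The operator $\Theta^\sigma(z)$ is holomorphic and invertible on $\mathbb D$.*

*Proof.* By (1.1) and Hartogs' theorem, it suffices to consider a generic point of a hyperplane $z_{sr}=h$, $-h$ or $0$, where $r<_\sigma s$. Keep the vectors $y_I$ with $I_r\le I_s$. In the three respective cases, replace each $y_I$ with $I_r>I_s$ by
$$y_I,\qquad (z_{sr}+h)y_I,\qquad (y_I-y_{I^*})/z_{sr},$$
where $I^*$ is $I$ with $I_r$ and $I_s$ exchanged.

The last vector is regular. To see this, use invertible $R$-matrices to make $r$ and $s$ adjacent; then $y_I=y_{I^*}$ at $z_r=z_s$ because $R(0)$ is the flip. By (1.1), the new vectors form a holomorphic frame. The replacement does not involve $\omega$, so $\Theta^\sigma$ maps one such frame to another. $\square$

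The algebra $U_q(\widehat{gl}_n)$ acts on $V^{\otimes N}$ through the entries of $R^\rho_{0N}(u-z_N)\cdots R^\rho_{01}(u-z_1)$. The vectors $y_I^{\rho,\iota}$ form the Gelfand–Tsetlin basis (see, e.g., [RTV]): up to a shift of $u$ and a scalar factor, the $j$-th principal quantum minor acts on $y_I^{\rho,\iota}$ by $\prod_{I_r>j}F_\rho(u-z_r)^{-1}$. Expanding the logarithms of these minors gives commuting operators $H_{jk}(z)$, $k\ge0$. They are holomorphic in $z$, preserve all submodules, and satisfy
$$H_{jk}\,y_I^{\rho,\iota}=\Bigl(\sum_{I_r=j}e^{2\pi ikz_r/\rho}\Bigr)y_I^{\rho,\iota}.\tag{1.3}$$

We now define the modules. The operator $\hat R^\omega(z)=\prod_{r<s}(z_{sr}+h)\,R^\omega_{\iota\bar\iota}(z)$ is holomorphic on $\mathbb D$. Take $\zeta\in(h\mathbb Z)^N$ with $|\zeta_r|\le N|h|$, and a direction $\dot\zeta\in\mathbb C^N$ such that $\hat R^\rho(\zeta+\varepsilon\dot\zeta)\not\equiv0$. Let $B$ be the first nonzero Taylor coefficient of this function of $\varepsilon$. Its image $L$ is a submodule of $V^{\otimes N}$ at $z=\zeta$. We call $L$ a *fused module* of size $N$.

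Define $\tilde B$ and $\tilde L$ in the same way from $\hat R^{-\lambda}$. By Proposition 1.1, $B$ and $\tilde B$ occur at the same order in $\varepsilon$, and $\Theta^\iota(\zeta)$ maps $\tilde L$ isomorphically onto $L$, preserving weights.

By continuity, the joint eigenvalues of the $H_{jk}(\zeta)$ have the form (1.3). Choose a word for each joint eigenvalue on $L$, counted with algebraic multiplicity. The resulting multiset $\mathcal X(L)$ is the $q$-character of $L$ [FM].

Every finite-dimensional irreducible $U_q(\widehat{sl}_n)$-module of type 1 is a tensor product of fused modules with shifted spectral parameters. Indeed, the string $\zeta=(0,-h,\dots,-(k-1)h)$ gives the $k$-th fundamental module. By [AK, Corollary 2.3], and [VV] for any $q$ that is not a root of unity, every irreducible module is the image of a product of normalized $R$-matrices reversing a tensor product of fundamental modules, ordered so that no pole occurs. This is the image of $B$ when $\dot\zeta$ is constant on each string and has different values on different strings.

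To meet the bound on $\zeta$, join two strings if a point of one differs from a point of the other by $0$ or $\pm h$ modulo $\rho$. The $R$-matrices between different connected clusters are invertible, so the module is the tensor product of the modules of its clusters. Each cluster can be translated into the allowed range. We let the clusters move independently, and our formulae are identities of meromorphic functions of their positions.

Let $L_1,\dots,L_m$ be fused modules with points $\zeta^1,\dots,\zeta^m$ and total size $N$. They divide $\{1,\dots,N\}$ into $m$ consecutive blocks. Put
$$M=L_1\otimes\dots\otimes L_m,\qquad \tilde M=\tilde L_1\otimes\dots\otimes\tilde L_m,\qquad z(x)=(x_1+\zeta^1,\dots,x_m+\zeta^m).$$
We call $x\in\mathbb C^m$ small if $z(x)\in\mathbb D$.

Let $\mathcal R_{kl}(x_k-x_l)$ be the product of the matrices $R^\rho_{rs}(z_{rs})$ that carries block $k$ from just before block $l$ to just after it. By the Yang–Baxter equation it preserves $M$. For $\mu\in\mathbb C^n$, let $\mu^{(l)}$ act as $(\mu,\eta)$ on vectors of weight $\eta$ in the $l$-th factor. The qKZ equation with values in $M$ is $f(x-\lambda e_l)=K_l(x)f(x)$, $1\le l\le m$, where
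$$K_l=\mathcal R_{l,l-1}(x_l-x_{l-1}-\lambda)\cdots\mathcal R_{l1}(x_l-x_1-\lambda)\,e^{-2\pi i\mu^{(l)}/\rho}\,\mathcal R_{lm}(x_l-x_m)\cdots\mathcal R_{l,l+1}(x_l-x_{l+1}).$$
The mirror operators $\tilde K_l$ on $\tilde M$ are obtained by replacing $(\rho,\lambda,\mu)$ with $(-\lambda,-\rho,-\mu)$.

## 2. Integral formulae for the fused solutions

Let $\xi$ be a weight of $V^{\otimes N}$, and put $\nu_j=\xi_j+\dots+\xi_n$. Take $\nu_j$ variables of *level* $j$ for $1\le j\le n$. Those of level 1 are $z_1,\dots,z_N$, and the others are integration variables. Write $j(u)$ for the level of $u$. For distinct variables put
$$h_{uv}=\begin{cases}-h,&j(u)=j(v)\ge2,\\ h,&j(v)=j(u)+1,\\0,&\text{otherwise.}\end{cases}$$
Let $S$ be the double sine function with periods $\rho,\lambda$, and let $\phi_c(x)=S(x)/S(x+c)$. With $\mu_0=0$, the phase function is
$$\Phi=\mathbf e\Bigl(\sum_u(\mu_{j(u)}-\mu_{j(u)-1})u\Bigr)\prod_{u\ne v}\phi_{h_{uv}}(u-v).$$
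We take $\mu$ in the convex tube
$$\Omega_N=\{\mu:\ 2nN|h|<\operatorname{Re}(\mu_k-\mu_j)<\omega_0-2nN|h|\ \text{ for all }j<k\}.$$

A *marking* is a map $p$ from the variables to $\{1,\dots,N\}$ with three properties: $p(z_r)=r$; it is injective on each level; and each integration variable $u$ has a predecessor $u_p$ of level $j(u)-1$ with the same mark. Its *type* is the word $J=J(p)$ with $J_r=\#p^{-1}(r)$. Among the pairs $(u,v)$ with marks $(r,s)$, $r\ne s$, the values $h_{uv}=-h$ and $h_{uv}=h$ occur respectively
$$m_{rs}=\min(J_r,J_s)-1\quad\text{and}\quad n_{rs}=m_{rs}+1_{J_r<J_s}\tag{2.1}$$
times.

For $\omega=\rho,\lambda$ define
$$f_\omega(u,v)=\frac{[u-v+h_{uv}]_\omega}{[u-v]_\omega},\qquad\psi_\omega(x)=e^{-\pi ix/\omega}\frac{[h]_\omega}{[x]_\omega},$$
$$g_p^{\omega,\sigma}=\prod_{p(u)<_\sigma p(v)}f_\omega(u,v)\prod_{j(u)\ge2}\psi_\omega(u-u_p),\qquad w^{\omega,\sigma}=\sum_pg_p^{\omega,\sigma}v_{J(p)}.$$
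Up to a common factor symmetric in $z$, these are the weight functions of [MTT]. The dictionary is $h=-2\pi/n$, $\beta_r=iz_r$ and $\gamma=i(u-(j(u)-1)h/2)$. We use their exchange relation ([MT2], [MTT, Section 2], [RTV]), which is a rational identity valid for all $h$:
$$w^{\omega,\sigma}=R^\omega_{\sigma\tau}w^{\omega,\tau}.\tag{2.2}$$

We have $\psi_\omega(u-u_p)=e^{-\pi ih/\omega}f_\omega(u,u_p)-f_\omega(u_p,u)$. Since every orientation of a path extends to a total order, it follows that
$$g_p^{\omega,\sigma}=\sum_\prec k_\prec\,g^\omega_\prec,\qquad g^\omega_\prec=\prod_{u\prec v}f_\omega(u,v),\tag{2.3}$$
with constant coefficients $k_\prec$. Here $\prec$ runs over total orders on all the variables that *refine* $p$, meaning that $p(u)<_\sigma p(v)$ implies $u\prec v$. By (A.1), for any two orders,
$$\Phi\,g^\rho_\prec\,g^\lambda_{\prec'}=\mathbf e(\cdots)\prod_{u\ne v}\phi_{h_{uv}}\bigl(u-v+\lambda1_{u\prec v}+\rho1_{u\prec'v}\bigr).\tag{2.4}$$
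Each factor is regular when its argument has real part in $(|h|,\rho+\lambda)$.

All our integrands are an exponential times a product, over unordered pairs $\{u,v\}$, of functions of $u-v$. We call these functions *pair factors*.

To specify the contours, put
$$\mathcal A_\sigma(\omega)=\{a\in\mathbb R^N:\ 5n|h|<a_s-a_r<\omega-5n|h|\ \text{ for }r<_\sigma s\}.$$
Let $T_{\sigma\tau}$ be the convex tube of all $z$ with $\operatorname{Re}z=a+a'$, where $a\in\mathcal A_\sigma(\lambda)$ and $a'\in\mathcal A_{\bar\tau}(\rho)$. Taking $a'$ with spacing $4\delta$ shows that $\mathbb D\subset T_{\sigma\sigma}$.

Given markings $p,p'$, call $u$ *tied* if $u_p=u_{p'}$. In that case the pair factor of $\Phi g_p^{\rho,\sigma}g_{p'}^{\lambda,\bar\tau}$ in $x=u-u_p$ is
$$\varkappa(x)=\phi_h(-x)\psi_\rho(x)\psi_\lambda(x)=\frac{S(h)S(-h)}{S(x)S(h-x)}\,\mathbf e\Bigl(-\frac{\rho+\lambda}2x\Bigr).\tag{2.5}$$
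Let $C$ be a compact deformation of the upward imaginary axis, lying in $|\operatorname{Re}x|\le2|h|$, with $0$ on its left and $h$ on its right. Integrate a tied variable over $u-u_p\in C$, and every other integration variable over $\operatorname{Re}u=a_{p(u)}+a'_{p'(u)}$. On the subspace of weight $\xi$, define
$$\Psi^{\sigma\tau}(z;\mu)=\sum_{p,p'}v_{J(p)}v_{J(p')}^T\,\frac1{\nu_2!\cdots\nu_n!}\int\Phi\,g_p^{\rho,\sigma}g_{p'}^{\lambda,\bar\tau}\prod_{j(u)\ge2}\frac{du}{i\sqrt{\rho\lambda}\,S(-h)}.\tag{2.6}$$

**Proposition 2.1.** *The contour avoids the poles of the pair factors. On it, and on any set with bounded real parts at a positive distance from these poles,*
$$|\Phi g^{\rho,\sigma}_pg^{\lambda,\bar\tau}_{p'}|\le Ae^{A|\operatorname{Im}\mu|}\,Q_{J(p)}(z)\prod_{j(u)\ge2}e^{-\varepsilon|\operatorname{Im}(u-u_p)|}\min\bigl(1,e^{2\pi\operatorname{Im}(u-u_{p'})/\lambda}\bigr),\tag{2.7}$$
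*where*
$$Q_J(z)=\exp\Bigl(-2\theta\sum_r\operatorname{Re}\mu_{J_r}\operatorname{Im}z_r+\theta h\sum_{J_r<J_s}|\operatorname{Im}z_{rs}|\Bigr).$$
*The constants $A,\varepsilon>0$ are independent of $\operatorname{Im}z$ and $\operatorname{Im}\mu$, and locally uniform in the real parts. The bound without the minimum holds with $g^\lambda_{\prec'}$ in place of $g^{\lambda,\bar\tau}_{p'}$. The roles of the two periods may be exchanged.*

*Proof.* If $u$ and $v$ agree in both marks, their pair factor is $1$ or (2.5). Otherwise expand it by (2.3). Up to an error of at most $4(n-1)|h|$, the arguments in (2.4) have real parts
$$(a_{p(u)}-a_{p(v)}+\lambda1_{u\prec v})+(a'_{p'(u)}-a'_{p'(v)}+\rho1_{u\prec'v}).$$
The brackets lie in $[0,\lambda]$ and $[0,\rho]$, and one of them is more than $5n|h|$ away from both endpoints. This proves the first assertion.

Put $x_u=u-u_p$, $J=J(p)$ and $s_u=\mu_{J_{p(u)}}-\mu_{j(u)-1}$. The exponential in $\Phi$ is $\mathbf e(\sum_r\mu_{J_r}z_r+\sum_us_ux_u)$. At infinity, $f_\omega$ is bounded, and
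$$|\phi_c(x)|\asymp e^{\theta c|\operatorname{Im}x|},\qquad|\psi_\omega(x)|\asymp\min(1,e^{2\pi\operatorname{Im}x/\omega}).$$
By (2.1), the sum $\sum_{u\ne v}h_{uv}|\operatorname{Im}(u-v)|$ equals $h\sum_{J_r<J_s}|\operatorname{Im}z_{rs}|$ when all $x_u$ vanish. It is Lipschitz in each $x_u$ with constant $4nN|h|$. So $x_u$ contributes at most
$$\exp\bigl(-2\theta\operatorname{Re}s_u\operatorname{Im}x_u+4\theta nN|h||\operatorname{Im}x_u|\bigr)\min(1,e^{2\theta\lambda\operatorname{Im}x_u}).$$
For $\mu\in\Omega_N$ this decays exponentially in both directions. $\square$

The admissible pairs $(a,a')$ form a convex set, so by Cauchy's theorem (2.6) does not depend on their choice. It is holomorphic on $T_{\sigma\tau}\times\Omega_N$.

Let $P(\prec,p')$ be the set of real vectors $b=(\operatorname{Re}u)_u$, with the given $\operatorname{Re}z$, such that every argument in (2.4) with $h_{uv}\ne0$ has real part in $(|h|,\rho+\lambda)$ for every $\prec'$ refining $p'$. This set is convex.

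**Proposition 2.2.** *The integral in (2.6) equals $\sum_\prec k_\prec\int\Phi g^\rho_\prec g_{p'}^{\lambda,\bar\tau}$, each term taken over a plane $\operatorname{Re}u=b(u)$ with arbitrary $b\in P(\prec,p')$. One can choose $b(u)=a_{p(u)}+a'_{p'(u)}+O(h)$. If $\operatorname{Re}z\in\mathcal A_\sigma(\lambda)$, one can instead choose $b$ independent of $p'$ and $\tau$.*

*Proof.* Expand $g_p^{\rho,\sigma}$ by (2.3). Each term converges by Proposition 2.1 with the periods exchanged. For a tied variable, only the pole $x=0$ remains if $u_p\prec u$, and only $x=h$ remains if $u\prec u_p$. Move $C$ to $\operatorname{Re}x=2|h|$ or $-2|h|$ accordingly. The other pair factors stay regular, and we reach a point of $P(\prec,p')$. By convexity, any other point gives the same integral.

For the last assertion take
$$b(u)=\operatorname{Re}z_{p(u)}+2|h|(\operatorname{pos}u-\operatorname{pos}z_{p(u)}),$$
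where $\operatorname{pos}$ is the position in $\prec$. Then $b(u)-b(v)+\lambda1_{u\prec v}\in(|h|,\lambda)$ for all $u\ne v$. $\square$

**Proposition 2.3.** *The functions $\Psi^{\sigma\tau}$ continue meromorphically to $\mathbb C^N$ and satisfy*
$$\Psi^{\sigma'\tau}=R^\rho_{\sigma'\sigma}\Psi^{\sigma\tau},\qquad\Psi^{\sigma\tau}=\Psi^{\sigma\tau'}R^{-\lambda}_{\tau'\tau}.\tag{2.8}$$
*If $\sigma$ begins with $r$ and $\sigma'$ is obtained by moving $r$ to the end, then*
$$\Psi^{\sigma'\tau}(z+\lambda e_r)=e^{2\pi i\mu^{(r)}/\rho}\Psi^{\sigma\tau}(z),\qquad\Psi^{\tau\sigma}(z+\rho e_r)=\Psi^{\tau\sigma'}(z)e^{2\pi i\mu^{(r)}/\lambda}.\tag{2.9}$$

*Proof.* Suppose $\operatorname{Re}z$ lies in $\mathcal A_\sigma(\lambda)$ at distance more than $\delta$ from the boundary. Then $z\in T_{\sigma\tau}$ for every $\tau$, since each $\mathcal A_{\bar\tau}(\rho)$ has points of size $O(h)$. By Proposition 2.2 we may sum over $p'$ under the integral sign and apply (2.2). This gives the second identity (2.8), which then holds on the convex set $T_{\sigma\tau}\cap T_{\sigma\tau'}$. The first follows by exchanging the periods.

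For (2.9), note that $\mathcal A_{\sigma'}(\lambda)=\mathcal A_\sigma(\lambda)+\lambda e_r$. Adding $\lambda$ to all variables with $p(u)=r$ carries one contour to the other and leaves $g^{\lambda,\bar\tau}_{p'}$ unchanged. By (A.1), the shifted $\Phi g_p^{\rho,\sigma'}$ equals $\mathbf e(\lambda\mu_{J_r})\Phi g_p^{\rho,\sigma}$. This gives the first identity on $T_{\sigma\tau}$, and the second is symmetric.

Now fix $\tau$ and a point $a'$ at distance more than $\delta$ inside $\mathcal A_{\bar\tau}(\rho)$. Every point of $[0,\lambda]^N$ is within $O(h)$ of some $\mathcal A_\sigma(\lambda)$. Hence the tubes $T_{\sigma\tau}$ cover the tube over $a'+[0,\lambda]^N$. The functions $R^\rho_{\iota\sigma}\Psi^{\sigma\tau}$ agree on overlaps. By (2.8) and (2.9), their values near opposite faces of the cube are related by the qKZ equation for $V^{\otimes N}$. This compatible system continues them to $\mathbb C^N$, and all the identities persist. $\square$

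From now on we write $\Psi=\Psi^{\iota\iota}$.

**Theorem 2.4.** *The operator $\Psi(z(x);\mu)$ restricts to a map $\Psi_M(x;\mu):\tilde M\to M$. This map is meromorphic in $x$, holomorphic for small $x$, and satisfies*
$$\Psi_M(x-\lambda e_l)=K_l(x)\Psi_M(x),\qquad\Psi_M(x+\rho e_l)\tilde K_l(x)=\Psi_M(x).\tag{2.10}$$

*Proof.* Let $\tau$ reverse each block. By (2.8), $\Psi R^{-\lambda}_{\iota\tau}=R^\rho_{\iota\tau}\Psi^{\tau\tau}$, and both $\Psi$ and $\Psi^{\tau\tau}$ are holomorphic on $\mathbb D$. Clear denominators, put block $l$ at $x_l+\zeta^l+\varepsilon\dot\zeta^l$, and take the lowest order in $\varepsilon$. We get
$$\Psi\cdot\bigotimes_l\tilde B_l=\bigotimes_lB_l\cdot\Psi^{\tau\tau}.$$
So $\Psi\tilde M\subset M$ for small $x$, and hence for all $x$ by continuation.

Apply (2.9) successively to the points of block $l$, and use (2.8) to move that block past the others. The resulting identities involve only $R$-matrices between different blocks, and they restrict to (2.10). $\square$

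## 3. Determinant formula for the fused solutions

Identify $\tilde M$ with $M$ by $\Theta^\iota(\zeta^1)\otimes\dots\otimes\Theta^\iota(\zeta^m)$, which is independent of $x$ and $\mu$. Let $D_{M,\xi}(x;\mu)$ be the determinant of $\Psi_M$ on the weight subspace $M_\xi$.

Let $\mathcal X(M)_\xi$ be the multiset of words of weight $\xi$ in $\mathcal X(L_1)\times\dots\times\mathcal X(L_m)$. Put $\omega_{rs}=\rho$ if $r$ lies in a later block than $s$, and $\omega_{rs}=\lambda$ otherwise. With $z=z(x)$ and $\tilde S(x)=S(x)\,\mathbf e(x(x-\rho-\lambda)/4)$, define
$$E_{M,\xi}(x;\mu)=\prod_{I\in\mathcal X(M)_\xi}\Biggl\{\mathbf e\Bigl(\sum_r\mu_{I_r}z_r\Bigr)\prod_{I_r<I_s}\frac{S(z_{rs}+\omega_{rs})}{S(z_{rs}+\omega_{rs}+h)}\Biggr\},\tag{3.1}$$
$$G_{M,\xi}(\mu)=\prod_{1\le j<k\le n}\ \prod_{a\ge1}\left(\frac{\tilde S\bigl(\mu_k-\mu_j+\frac h2(\xi_j-\xi_k+2a)\bigr)}{\tilde S\bigl(\mu_k-\mu_j-\frac h2(\xi_j-\xi_k+2a)\bigr)}\right)^{\dim M_{\xi+a(\epsilon_j-\epsilon_k)}}.\tag{3.2}$$

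**Theorem 3.1.** *Let $M$ be a tensor product of fused modules of total size $N$, and let $|h|/\min(\rho,\lambda)$ be sufficiently small in terms of $n$ and $N$. For every weight $\xi$ and every $\mu\in\Omega_N$,*
$$D_{M,\xi}(x;\mu)=E_{M,\xi}(x;\mu)\,G_{M,\xi}(\mu).$$
*In particular, $\Psi_M$ is a fundamental solution of the qKZ equation with values in $M$.*

The last assertion follows from the formula because $G_{M,\xi}$ has neither zeros nor poles on $\Omega_N$.

For the evaluation module of a Young diagram, the points $r$ are the boxes, $\zeta_r=(j-k)h$ for the box in row $j$ and column $k$, and $\mathcal X(L)$ is the set of semistandard tableaux [C], [FM]. So the theorem covers all finite-dimensional irreducible $U_q(sl_n)$-modules, with (3.1) a product over tuples of tableaux.

If all $L_l=V$, the matrix of [MTT] is $\Psi^{\iota\bar\iota}=\Psi R^{-\lambda}_{\iota\bar\iota}$ times a scalar independent of $z$. We then recover Theorem 3.1 of that paper, apart from one constant: the conversion gives $(\nu_2!\cdots\nu_n!)^{\dim M_\xi}$ in place of the exponential containing $N^2-N-2$ in its arXiv version.

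We begin the proof by identifying (3.1) as a determinant. Define $\Psi^0(z;\mu)$ by
$$\Psi^0y_I^{-\lambda,\iota}=\gamma_I\,y_I^{\rho,\iota},\qquad\gamma_I=\mathbf e\Bigl(\sum_r\mu_{I_r}z_r\Bigr)\prod_{I_r<I_s}\phi_h(z_{rs}+\lambda).\tag{3.3}$$

**Proposition 3.2.** *The operator $\Psi^0$ is holomorphic and invertible on $\mathbb D$. For small $x$ it maps $\tilde M$ onto $M$, and its determinant in weight $\xi$ is $E_{M,\xi}$.*

*Proof.* The function $\gamma_I$ is holomorphic and nonzero on $\mathbb D$, and symmetric in each group $\{z_r:I_r=j\}$. It is therefore a holomorphic function of the eigenvalues (1.3), the same function for all words of a given weight. Let $\Gamma(z)$ be this function of the commuting operators $H_{jk}(z)$, in the sense of holomorphic functional calculus. Then $\Psi^0=\Gamma\Theta^\iota$, which proves the first assertion.

Replacing $\iota$ by $\tau$ in (3.3) gives a holomorphic operator $\Psi^{0,\tau}$ with $\Psi^0R^{-\lambda}_{\iota\tau}=R^\rho_{\iota\tau}\Psi^{0,\tau}$. As in Theorem 2.4, it follows that $\Psi^0\tilde M\subset M$.

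Grade $V^{\otimes N}$ by the height $\sum_ll\sum_{r\in\text{block }l}I_r$. Both $M$ and $\tilde M$ are graded. Given $I=(I^1,\dots,I^m)$, let $\sigma$ sort $I$ within each block. Then every $J<I$ in (1.1) has greater height than $I$. Applying $R^\omega_{\iota\sigma}$, which acts within the blocks, we get
$$y_I^{\omega,\iota}=\prod F_\omega(z_{rs})^{-1}\;y^{\omega,\iota}_{I^1}\otimes\dots\otimes y^{\omega,\iota}_{I^m}+\text{terms of greater height}.$$
The product is over the pairs with $I_r<I_s$ and $r$ in a later block than $s$.

Thus $\Psi^0(\Theta^\iota\otimes\dots\otimes\Theta^\iota)^{-1}$ is block triangular. Its diagonal part multiplies $\bigotimes_ly^{\rho,\iota}_{I^l}$ by $\gamma_I\prod F_\lambda(z_{rs})/F_\rho(z_{rs})$. By (A.1), this is the expression in braces in (3.1).

As before, the diagonal part is a holomorphic function of the operators $H_{jk}$ of the separate blocks. This description holds on all of $\mathbb D$ by continuity. At $z=z(x)$ these operators preserve $M$, and their joint spectrum on $M_\xi$ is given by $\mathcal X(M)_\xi$. The spectral mapping theorem gives (3.1). $\square$

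## 4. Asymptotics of the fused solutions

We first let the twist tend to infinity. Put $\mu_T=\mu-iT(1,2,\dots,n)$.

**Proposition 4.1.** *For $z\in\mathbb D$, we have $\Psi(z;\mu_T)\Psi^0(z;\mu_T)^{-1}\to1$ as $T\to+\infty$, locally uniformly in $\mu\in\Omega_N$.*

*Proof. Step 1: reduction to compact cycles.* We have $\Psi^0(z;\mu_T)=e^{2\theta TZ}\Psi^0(z;\mu)$, where $Z$ is the function of the $H_{jk}$ with eigenvalues $\sum_rI_rz_r$. Hence
$$\Psi^0(z;\mu_T)^{-1}=O(e^{2\theta nN\delta T}).$$
In the integrand, replacing $\mu$ by $\mu_T$ inserts the factor $\exp(2\theta T\sum_uu)$.

Consider one term of Proposition 2.2, with $b=O(\delta)$. By (2.4) and the definition of $P(\prec,p')$, every pole in the region where all $|\operatorname{Re}u|\le\omega_0/3$ has the form
$$u=v+c,\qquad v\prec u,\quad c\in\{0,\pm h\},\quad b(v)+c<b(u).\tag{4.1}$$
Let $u_1\prec\dots\prec u_d$ be the integration variables, and put $r_k=\max|b|+(k+1)\delta$. Let $C_k$ be the positively oriented boundary of the rectangle
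$$-r_k\le\operatorname{Re}u\le b(u_k),\qquad|\operatorname{Im}u|\le r_k.$$

For $k=1,\dots,d$ in turn, replace the line of $u_k$ by $C_k$ plus the line $\operatorname{Re}u_k=-\omega_0/3$. This is allowed by (4.1): the poles coming from earlier variables lie inside $C_k$, and those coming from later variables lie to the right of the original line. By Proposition 2.1, each term containing the new line is $O(e^{2\theta T(-\omega_0/3+O(\delta))})$. It remains negligible after multiplication by $(\Psi^0)^{-1}$.

Let $\Psi^c$ be the sum of the integrals over the cycles $C_1\times\dots\times C_d$. It remains to prove that $\Psi^c=\Psi^0$. The same cycles serve for nearby $z$, so we may assume $z_{rs}\notin h\mathbb Z$ for $r\ne s$.

*Step 2: the residues that survive.* By (4.1), each compact integral is an iterated sum of residues. In $u_k$ we take the residues at those points of $z_r+h\mathbb Z$ near the origin for which $z_r\prec u_k$. This rule does not involve $p'$, so we may sum over $p'$ first.

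Call $u,v$ linked if $h_{uv}$ or $h_{vu}$ is nonzero, and put $\langle u,v\rangle=u-v+h_{uv}$. Near the origin, $\Phi g^\rho_\prec w^{\lambda,\bar\iota}$ is a holomorphic multiple of
$$\frac{W}{\prod\langle u,v\rangle},\qquad W=w^{\lambda,\bar\iota}\prod(u-v),$$
with both products over linked pairs $v\prec u$.

By (2.3), $W$ is a sum of holomorphic multiples of products $\prod_{u\prec'v}\langle u,v\rangle$ over linked pairs. It therefore vanishes whenever three pairwise linked variables satisfy
$$\langle u,v\rangle=\langle v,v'\rangle=\langle v',u\rangle=0.\tag{4.2}$$
It also vanishes when two integration variables of equal level coincide, by skew-symmetry.

We claim that at every stage all fixed variables lie at the points $z_r$, and that those at $z_r$ have levels $1,\dots,l_r$, one of each. Suppose the next variable $u$ has level $j$.

- If $j>l_r+1$, there is no pole near $z_r$.
- If $j\le l_r$, there are at most simple poles at $z_r$ and $z_r\pm h$. The pole at $z_r$ cancels by skew-symmetry. The pole at $z_r+h$ cancels by (4.2), using the fixed variables of levels $j$ and $j-1$. The pole at $z_r-h$ occurs only for $j<l_r$, and cancels by (4.2) with levels $j+1$ and $j$.
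- If $j=l_r+1$, there is only a simple pole at $z_r$.

This proves the claim. So the contributions come from the points $u=z_{\varpi(u)}$, where $\varpi$ is a marking with $u_\varpi\prec u$ for all $u$. The residue there is the value of $\Phi g^\rho_\prec w^{\lambda,\bar\iota}\prod(u-u_\varpi)$. For every other marking that value is zero. We may therefore sum over all markings $\varpi$ and reassemble $w^{\rho,\iota}$ from the $g^\rho_\prec$.

*Step 3: evaluation.* There are $\nu_2!\cdots\nu_n!$ markings of each type, and $2\pi i\operatorname{Res}_0\varkappa=i\sqrt{\rho\lambda}\,S(-h)$. So (2.1) gives
$$\Psi^c=\sum_I\mathbf e\Bigl(\sum_r\mu_{I_r}z_r\Bigr)\prod_{r\ne s}\phi_h(z_{rs})^{n_{rs}}\phi_{-h}(z_{rs})^{m_{rs}}\;w_I^{\rho,\iota}(w_I^{\lambda,\bar\iota})^T.$$
Here $w_I^{\omega,\sigma}$ is the value of $w^{\omega,\sigma}/\prod\psi_\omega(u-u_\varpi)$ at $u=z_{\varpi(u)}$, for $\varpi$ of type $I$. We claim that
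$$w_I^{\omega,\sigma}=\prod_{r\ne s}F_\omega(z_{rs})^{n_{rs}}\,y_I^{\omega,\sigma}.$$

By (2.2) we may assume that $I$ is nondecreasing along $\sigma$. A term $g_p^{\omega,\sigma}$ has all the required poles only if $p(u_\varpi)\le_\sigma p(u)$ for every $u$. This implies $\varpi(u)\le_\sigma p(u)$. Since $\varpi$ maps level $j$ onto the last $\nu_j$ points, it forces $p=\varpi$. That term has the stated value.

Finally, $\phi_h(x)\phi_{-h}(-x)F_\rho(x)F_\lambda(x)=1$ by (A.1). Hence
$$\Psi^c=\sum_I\gamma_I\prod_{I_r<I_s}F_\lambda(z_{rs})\;y_I^{\rho,\iota}(y_I^{\lambda,\bar\iota})^T,$$
which equals $\Psi^0$ by (1.2). $\square$

Until the last paragraph of Section 5 we assume that $\rho/\lambda$ is irrational.

**Corollary 4.2.** *The ratio $c_{M,\xi}=D_{M,\xi}/E_{M,\xi}$ is independent of $x$ and holomorphic on $\Omega_N$. Moreover, $c_{M,\xi}(\mu_T)\to1$ locally uniformly.*

*Proof.* By Propositions 3.2 and 4.1, $c(x;\mu_T)\to1$ for small $x$. The determinants of $K_l$ and $\tilde K_l$ depend on $\mu$ only through their diagonal factors, and this dependence matches that of the exponentials in (3.1). By (2.10), the shifts of $x_l$ by $-\lambda$ and $\rho$ therefore multiply $c$ by functions independent of $\mu$.

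For large $T$, the meromorphic function $c(x;\mu)/c(x;\mu_T)$ thus has periods $\rho$ and $\lambda$ in each variable, so it is constant in $x$. Let $T\to\infty$. $\square$

We put $c_{M,\xi}=1$ if $M_\xi=0$. Next we separate the blocks into two groups.

**Proposition 4.3.** *Let $M=M'\otimes M''$ have total size $N$. For $\mu\in\Omega_N$ and either choice of signs,*
$$c_{M,\xi}(\mu)=\prod_{\xi'+\xi''=\xi}c_{M',\xi'}\bigl(\mu\mp\tfrac h2\xi''\bigr)^{\dim M''_{\xi''}}\;c_{M'',\xi''}\bigl(\mu\pm\tfrac h2\xi'\bigr)^{\dim M'_{\xi'}}.\tag{4.3}$$

*Proof.* Let $U'$ and $U''$ be the sets of points of the two groups, of sizes $N'$ and $N''$. Take $(z',z'')\in\mathbb D$ and replace $z''$ by $z''+iY$, with $Y\to\pm\infty$. Divide the rows of $\Psi$ having weights $(\xi',\xi'')$ by
$$\mathbf e\bigl(iY(\mu,\xi'')\bigr)\exp\bigl(\theta h|Y|(N'N''-(\xi',\xi''))\bigr).\tag{4.4}$$
In (2.6), shift by $iY$ all variables with $p(u)\in U''$. The modulus of (4.4) is comparable with $Q_J$, so (2.7) permits dominated convergence.

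Let $Y\to+\infty$. By the minimum in (2.7), a term tends to zero unless $p(u_{p'})\in U''$ always implies $p(u)\in U''$. By induction on the level, this condition gives $p'^{-1}(U'')\subset p^{-1}(U'')$. For $Y\to-\infty$ the same holds with $U'$. In both cases the limit is block triangular with respect to $(\xi',\xi'')$. Only terms with $p^{-1}(U'')=p'^{-1}(U'')$ contribute to the diagonal blocks.

In such a term, take $u$ in the first group and $v$ in the second, and put $\bar h=h_{uv}+h_{vu}$. By (A.2), their pair factor is asymptotic to
$$\text{const}\cdot e^{\theta\bar h|Y|}\,\mathbf e\bigl(\mp\bar h(v-u)/2\bigr),$$
with a nonzero constant depending only on the levels and the sign. For $v$ of level $j\ge2$, the sum of $\bar h$ over all $u$ in the first group is $h(\xi'_{j-1}-\xi'_j)$. The same holds with the groups exchanged.

The contour splits into a product, and the sum over the divisions of the variables accounts for the factorials in (2.6). So the diagonal block is
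$$\Psi\bigl(z';\mu\mp\tfrac h2\xi''\bigr)\otimes\Psi\bigl(z'';\mu\pm\tfrac h2\xi'\bigr)$$
times a nonzero scalar independent of $\mu$.

Restrict to $\tilde M_\xi$, take determinants, and substitute $D=Ec$. The exponentials containing $\mu$ cancel. We find that $\beta(Y)c_{M,\xi}(\mu)$ tends to the right side of (4.3), where $\beta(Y)$ is independent of $\mu$. Replacing $\mu$ by $\mu_T$ and using Corollary 4.2 shows that $\beta(Y)\to1$. $\square$

## 5. Proof of Theorem 3.1

We have to show that $c_{M,\xi}=G_{M,\xi}$. By (A.2), $G_{M,\xi}(\mu_T)\to1$. Also, $G_{M,\xi}=1$ when $M_\xi=0$. Indeed, the weights on a root line form an unbroken string with symmetric multiplicities, and the factors in (3.2) cancel over a whole string.

**Proposition 5.1.** *The functions $G_{M,\xi}$ satisfy (4.3) for both choices of signs. Moreover, $c_{M,\xi}=G_{M,\xi}$ for $M=V^{\otimes N}$.*

*Proof.* Fix $\alpha=\epsilon_j-\epsilon_k$ and put $s=\mu_k-\mu_j$. For $M=M'\otimes M''$, the factors of (3.2) are indexed by pairs of weights $\eta',\eta''$, counted with multiplicity, such that $\eta'+\eta''\in\xi+\mathbb Z_{>0}\alpha$. Put $a=\frac h2(\eta',\alpha)$ and $b=\frac h2(\eta'',\alpha)$. Then
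$$\frac{\tilde S(s+a+b)}{\tilde S(s-a-b)}=\frac{\tilde S(s\pm b+a)}{\tilde S(s\pm b-a)}\cdot\frac{\tilde S(s\mp a+b)}{\tilde S(s\mp a-b)}.$$
Collect the first fractions according to $\eta''$ and the second according to $\eta'$. This gives (4.3).

For $M=V$ and $\xi=\epsilon_k$, all integration variables are tied, and (2.6) is a product of the integrals (A.3). Thus
$$c_{V,\epsilon_k}=\prod_{j<k}\frac{\tilde S(\mu_k-\mu_j+h/2)}{\tilde S(\mu_k-\mu_j-h/2)}=G_{V,\epsilon_k}.$$
The case of $V^{\otimes N}$ follows by induction from (4.3). $\square$

Let $\mathcal F$ be the space of holomorphic functions $\Lambda$ on $\Omega_N$ with two properties: $\Lambda$ grows at most polynomially when $\operatorname{Re}\mu$ stays in a compact subset of the base, and $\Lambda(\mu_T)\to0$ locally uniformly. By Cauchy's estimates, $\mathcal F$ is closed under differentiation.

**Proposition 5.2.** *We have $c_{M,\xi}/G_{M,\xi}=e^{\Lambda_\xi}$ with $\Lambda_\xi\in\mathcal F$.*

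*Proof.* Fix $z=z(0)\in\mathbb D$, and keep $\operatorname{Re}\mu$ in a compact set. By (2.7), $\Psi(z;\mu)$ grows at most exponentially in $|\mu|$. By Proposition 5.1 and (A.2), its determinant on the whole of $V^{\otimes N}$ is nonzero, with reciprocal of at most exponential growth. Hence $\Psi^{-1}$ also has at most exponential growth.

Since $\dim\tilde M=\dim M$, the maps $\Psi_M^{\pm1}$ are restrictions of $\Psi^{\pm1}$. So $c_{M,\xi}/G_{M,\xi}$ has no zeros, and the logarithm of its modulus is $O(1+|\mu|)$. On the convex set $\Omega_N$, choose the holomorphic logarithm that tends to zero along $\mu_T$. The gradient estimate for its harmonic real part shows that it grows polynomially. $\square$

The next argument is modelled on McCoy's theorem on zero divisors in polynomial rings.

**Proposition 5.3.** *Let $(\Lambda_\xi)_{\xi\in\mathbb Z^n}$ be a finitely supported family in $\mathcal F$ such that*
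$$\sum_{j=1}^n\Bigl(\Lambda_{\xi-\epsilon_j}\bigl(\mu+\tfrac h2\epsilon_j\bigr)-\Lambda_{\xi-\epsilon_j}\bigl(\mu-\tfrac h2\epsilon_j\bigr)\Bigr)=0\tag{5.1}$$
*for all $\xi$ and all $\mu\in\Omega_{N+1}$. Then every $\Lambda_\xi$ is zero.*

*Proof.* Suppose not, and take a nonzero solution with minimal support. Fix $j$, and choose $\eta$ in the support with $\eta_j$ maximal. For $\xi=\eta+\epsilon_j$, only the $j$-th term of (5.1) remains.

So for $\mu\in\Omega_{N+1}$, the function $s\mapsto\Lambda_\eta(\mu+s\epsilon_j)$ extends from the strip $|\operatorname{Re}s|\le|h|/2$ to an entire function of period $h$. It has polynomial growth and is therefore constant. Thus $\partial\Lambda_\eta/\partial\mu_j=0$.

The family $(\partial\Lambda_\xi/\partial\mu_j)_\xi$ is then a solution with smaller support, so it vanishes. This holds for every $j$, so all $\Lambda_\xi$ are constant. The only constant in $\mathcal F$ is zero, a contradiction. $\square$

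Now apply (4.3) to $M\otimes V$, for both $c$ and $G$. Since $c_{V,\xi}=G_{V,\xi}$, we obtain
$$\frac{c_{M\otimes V,\xi}(\mu)}{G_{M\otimes V,\xi}(\mu)}=\exp\sum_{j=1}^n\Lambda_{\xi-\epsilon_j}\bigl(\mu\mp\tfrac h2\epsilon_j\bigr)$$
for both signs. So the left side of (5.1) is a constant in $2\pi i\mathbb Z$. It tends to zero along $\mu_T$, so it is zero. Proposition 5.3 gives $c_{M,\xi}=G_{M,\xi}$.

It remains to allow rational $\rho/\lambda$. The module $M$ and the multiset $\mathcal X(M)_\xi$ do not depend on $\lambda$. For small $x$, both sides of the formula are continuous in $\lambda$, by (2.7) and by Cauchy's formula for $\Theta^\iota$. So the formula holds for small $x$, and then for all $x$ by analytic continuation. Theorem 3.1 is proved. $\square$

## Appendix

The following facts about $S(x)=S_2(x|\rho,\lambda)$ can be found in [JM]. The function is meromorphic and symmetric in $\rho,\lambda$. Its zeros are the points of $\rho\mathbb Z_{\le0}+\lambda\mathbb Z_{\le0}$, and its poles are the points of $\rho\mathbb Z_{\ge1}+\lambda\mathbb Z_{\ge1}$. It satisfies
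$$S(x+\lambda)=\frac{S(x)}{[x]_\rho},\qquad S(x)S(-x)=-[x]_\rho[x]_\lambda,\qquad S'(0)=\frac{2\pi}{\sqrt{\rho\lambda}}.\tag{A.1}$$
As $\operatorname{Im}x\to\pm\infty$ with $\operatorname{Re}x$ bounded,
$$S(x)\sim\text{const}\cdot\mathbf e\bigl(\pm x(x-\rho-\lambda)/4\bigr),\qquad\phi_c(x)\sim\text{const}\cdot\mathbf e(\mp cx/2),\tag{A.2}$$
with nonzero constants.

In our notation, the one-variable integral of [MT1], recorded as Proposition 5.1 of [MTT], reads
$$\frac1{i\sqrt{\rho\lambda}\,S(-h)}\int_C\varkappa(x)\,\mathbf e(sx)\,dx=\frac{\tilde S(s+h/2)}{\tilde S(s-h/2)},\qquad\frac h2<\operatorname{Re}s<\rho+\lambda-\frac h2.\tag{A.3}$$

## References

[AO] M. Aganagic, A. Okounkov, *Quasimap counts and Bethe eigenfunctions*, Mosc. Math. J. 17 (2017).

[AK] T. Akasaka, M. Kashiwara, *Finite-dimensional representations of quantum affine algebras*, arXiv:q-alg/9703028.

[C] I. Cherednik, *A new interpretation of Gelfand–Tzetlin bases*, Duke Math. J. 54 (1987).

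[FO] B. Feigin, A. Odesskii, *Quantized moduli spaces of the bundles on the elliptic curve and their applications*, NATO Sci. Ser. II 35 (2001).

[FM] E. Frenkel, E. Mukhin, *The Hopf algebra $\mathrm{Rep}\,U_q\widehat{\mathfrak{gl}}_\infty$*, arXiv:math/0103126.

[GTL] S. Gautam, V. Toledano Laredo, *Yangians, quantum loop algebras, and abelian difference equations*, J. Amer. Math. Soc. 29 (2016).

[JM] M. Jimbo, T. Miwa, *Quantum KZ equation with $|q|=1$ and correlation functions of the XXZ model in the gapless regime*, J. Phys. A 29 (1996).

[MaV] Y. Markov, A. Varchenko, *Hypergeometric solutions of trigonometric KZ equations satisfy dynamical difference equations*, arXiv:math/0103226.

[MT1] T. Miwa, Y. Takeyama, *Determinant formula for the solutions of the quantum Knizhnik–Zamolodchikov equation with $|q|=1$*, arXiv:math/9812096.

[MT2] T. Miwa, Y. Takeyama, *The integral formula for the solutions of the quantum Knizhnik–Zamolodchikov equation associated with $U_q(\widehat{sl}_n)$ for $|q|=1$*, arXiv:math/9902099.

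[MTT] T. Miwa, Y. Takeyama, V. Tarasov, *Determinant formula for solutions of the $U_q(sl_n)$ qKZ equation at $|q|=1$*, arXiv:math/9905137; Publ. RIMS 35 (1999), 871–892.

[MV] E. Mukhin, A. Varchenko, *The quantized Knizhnik–Zamolodchikov equation in tensor products of irreducible $sl_2$-modules*, arXiv:q-alg/9709026.

[N] A. Neguț, *The shuffle algebra revisited*, Int. Math. Res. Not. (2014).

[O] A. Okounkov, *Nonabelian stable envelopes, vertex functions with descendents, and integral solutions of $q$-difference equations*, arXiv:2010.13217.

[RTV] R. Rimányi, V. Tarasov, A. Varchenko, *Trigonometric weight functions as K-theoretic stable envelope maps for the cotangent bundle of a flag variety*, arXiv:1411.0478.

[TV1] V. Tarasov, A. Varchenko, *Geometry of $q$-hypergeometric functions as a bridge between Yangians and quantum affine algebras*, arXiv:q-alg/9604011.

[TV2] V. Tarasov, A. Varchenko, *Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups*, arXiv:q-alg/9703044.

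[TV3] V. Tarasov, A. Varchenko, *Difference equations compatible with trigonometric KZ differential equations*, arXiv:math/0002132.

[TV4] V. Tarasov, A. Varchenko, *$q$-Hypergeometric solutions of quantum differential equations, quantum Pieri rules, and Gamma theorem*, J. Geom. Phys. 142 (2019), 179–212.

[VV] M. Varagnolo, E. Vasserot, *Standard modules of quantum affine algebras*, Duke Math. J. 111 (2002).
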